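\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ot}{\widetilde{\mathrm{O}}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{K3 Surfaces with Automorphism Group $(\Z/2\Z)^2$ and Gritsenko Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
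K3 surfaces with automorphism group $(\Z/2\Z)^2$ fall into twelve families, with Picard ranks from 9 to 18. For every one of them we give an equation whose coefficients are closed expressions in Gritsenko lifts of explicit theta series. Such equations were known in Picard rank at least 13. Ours follow from identities of Thomae type, with exact constants, which hold for all elliptic K3 surfaces with a section of order two and for all K3 double planes branched along an even sextic.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}
Let $\cX$ be a complex projective K3 surface with N\'eron--Severi lattice $S$ and transcendental lattice $T$. The class of a holomorphic two-form on $\cX$ is a point, the period, of the cone
\[
\cA(T)=\big\{Z\in T\otimes\C:\ \langle Z,Z\rangle=0,\ \langle Z,\overline Z\rangle>0\big\}^+ ,
\]
where $+$ selects a component. Let $\mathrm O^+(T)$ be the group of isometries preserving this component, and $\Ot(T)$ the subgroup acting trivially on $T'/T$, where $T'$ is the dual lattice. Modular forms of weight $k$ are $\Ot(T)$-invariant functions on $\cA(T)$, homogeneous of degree $-k$. We wish to recover an equation of $\cX$ from the values of explicit modular forms at its period.

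By Kondo's classification \cite{K1}, if $\operatorname{Aut}(\cX)\cong(\Z/2\Z)^2$ then $S$ is one of the twelve 2-elementary lattices in Table~\ref{tab}. Clingher, Malmendier and Williams \cite{CMW} treated the seven of rank at least $13$. There the relevant ring of modular forms is free, and they expressed the coefficients of a van Geemen--Sarti equation through its known generators, one rank at a time. We treat all twelve lattices, by a method that needs no list of generators.

All the period domains can be placed inside a single one. Let $N$ be the positive definite Nikulin lattice, spanned by orthogonal vectors $e_1,\dots,e_8$ of norm $2$ and by their half-sum. Put $\gamma_{ij}=\frac12(e_i+e_j)\in N'$, let $\varepsilon\perp N$ have norm $1$, and let $H$ be the hyperbolic plane. Set
\[
K=N+\Z(\gamma_{78}+\varepsilon),\qquad L=H^{\oplus2}\oplus N(-1)\ \subset\ M=H^{\oplus2}\oplus K(-1).
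\]
We write vectors as $(a,b,x,c,d)$, with norm $2ad+2bc-(x,x)$. For $n\le7$ let $L_n\subset L$ be spanned by $H^{\oplus2}$ and $e_1,\dots,e_n$, and let $r_0=(0,1,\frac12(e_1+\dots+e_5),1,0)$. Finally, let
\[
T_{10}=\{x\in L':\langle x,\gamma_{78}\rangle\in\Z\},\qquad T_9=T_{10}\oplus\Z\varepsilon,
\]
both with the form multiplied by $2$, so that $T_{10}\cong H(2)^{\oplus2}\oplus D_6(-1)\oplus A_1(-1)^{\oplus2}$. The last column of Table~\ref{tab} follows by comparing the invariants of 2-elementary lattices \cite[Thm.~3.6.2]{N}; for $r_0^\perp$ see \cite[Sec.~6]{CMW}.

\begin{table}[ht]
\begin{tabular}{c|l|c}
rank & $S$ (root lattices negative definite) & $T$\\ \hline
18 & $H\oplus E_8\oplus E_8$ & $L_0$\\
17 & $H\oplus E_8\oplus E_7$ & $L_1$\\
16 & $H\oplus E_8\oplus D_6$ & $L_2$\\
15 & $H\oplus E_8\oplus D_4\oplus A_1$ & $L_3$\\
14 & $H\oplus E_8\oplus A_1^{\oplus4}$ & $L_4$\\
14 & $H\oplus D_8\oplus D_4$ & $r_0^\perp\subset L_5$\\
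13 & $H\oplus E_7\oplus A_1^{\oplus4}$ & $L_5$\\ \hline
12 & $H\oplus D_6\oplus A_1^{\oplus4}$ & $L_6$\\
11 & $H\oplus D_4\oplus A_1^{\oplus5}$ & $L_7$\\
10 & $H(2)\oplus D_4\oplus D_4\cong H\oplus N(-1)$ & $L$\\
10 & $H\oplus A_1^{\oplus8}$ & $T_{10}$\\
9 & $H(2)\oplus A_1^{\oplus7}$ & $T_9$
\end{tabular}
\medskip
\caption{The twelve lattices}\label{tab}
\end{table}

\subsection{Statement of Results}
We use the coordinates $Z=(1,\tau,z,w,\frac12(z,z)-\tau w)$, where $z=\sum z_ie_i+\xi\varepsilon$. The Gritsenko lift of a weak Jacobi form $\phi(\tau,z)$ is denoted $\G(\phi)$; its Fourier series is~\eqref{eq:lift}. Let $\theta_{00},\theta_{01},\theta_{10}$ and $\vartheta=\theta_{11}$ be the Jacobi theta functions, with $\vartheta(z)=2\pi\ii z\,\eta^3+O(z^3)$. Without an argument, $\theta_k$ means $\theta_k(0)$. Let $\Theta_\gamma(\tau,z)$ be the theta series of the coset $\gamma+N$, and let $\Tr$ be the trace from $\Gamma_0(2)$ to $\SL_2(\Z)$. Define
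\begin{equation}\label{eq:jac}
\begin{aligned}
\vartheta_{ij}&=\vartheta(z_i+z_j)\,\vartheta(z_i-z_j), &\qquad
\varphi_{ij}&=\Tr\big(16\,\theta_{10}^{-4}\,\Theta_{\gamma_{ij}}\big),\\
\psi_4&=\Tr\Theta_0, & \psi_6&=\Tr\big((\theta_{00}^4+\theta_{01}^4)\,\Theta_0\big).
\end{aligned}
\end{equation}

For linear forms $\ell_i=\lambda_iu-\mu_iv$ put $p_i=(\mu_i,\lambda_i)$, $\beta_i=\mu_i/\lambda_i$ and $[ij]=\ell_j(p_i)$. For a binary form $F$ of degree $d$, let $F[i_1\dots i_d]$ be the value of its full polarization at $p_{i_1},\dots,p_{i_d}$. We write $t=u/v$, and normalize the invariants $I,J$ of a binary quartic so that $t^3-3It+2J$ has invariants $I,J$.

Our first family is that of van Geemen and Sarti \cite{GS}:
\begin{equation}\label{eq:vgs}
y^2=x^3+Ax^2+Bx,\qquad B=\ell_1\cdots\ell_8,\qquad \omega=\frac{\sqrt3}{4\pi^2}\,\frac{dt\wedge dx}{y},
\end{equation}
where $A$ is a binary quartic. If the surface has only rational double points, then $\omega$ has a period in $\Ot(L)\backslash\cA(L)$; see Section~\ref{ss:vgs}.

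\begin{thm}\label{main1}
Every $Z\in\cA(L)$ is the period of a surface~\eqref{eq:vgs}. Its coefficients satisfy
\begin{align}
\frac{A[iijj]}{[ij]^2}&=3\,\G(\varphi_{ij})(Z)\qquad\text{if }[ij]\ne0,\label{eq:w2}\\
[12][34][56][78]&=144\,\G(\vartheta_{12}\vartheta_{34}\vartheta_{56}\vartheta_{78})(Z),\label{eq:w4}\\
I(A)=192\,\G(\psi_4)(Z),&\qquad J(A)=-288\,\G(\psi_6)(Z).\label{eq:IJ}
\end{align}
Equation~\eqref{eq:w4} remains true under all permutations of the indices.
\end{thm}

The last two lattices of Table~\ref{tab} require a second family. Let $c\in\C$, let $Q$ and $A$ be binary forms of degrees $2$ and $4$, and let $B=\ell_1\cdots\ell_6$. Consider the double plane $\cX$ and its quotient $\cY$ by the symplectic involution $(x,y)\mapsto(-x,-y)$:
\begin{equation}\label{eq:dp}
\cX\colon\ y^2=3c^2x^6+Qx^4+Ax^2+B,\qquad \cY\colon\ y^2=3c^2x^4+Qx^3+Ax^2+Bx .
\end{equation}
If $\cX$ has only rational double points, then the form $\omega$ on $\cY$, given by the same expression as before, has a period in $\Ot(M)\backslash\cA(M)$; see Section~\ref{ss:dp}. Let $\cH$ be the union of the hyperplanes $\lambda^\perp$ with $\lambda\in M'$ of norm $-\frac14$.

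A Jacobi form of index $N$ which is symmetric in $z_7,z_8$ is uniquely a sum $\phi=\phi_{00}+\phi_{01}+\phi_{10}$, where $\phi_k$ is $\theta_k(z_7+z_8)\theta_k(z_7-z_8)$ times a function of $\tau,z_1,\dots,z_6$. Put
\[
\phi^\sharp=\sum_k\phi_k\,\frac{\theta_k(\xi)}{\theta_k(0)},\qquad
\chi_{ij}=\vartheta_{i7}\vartheta_{j8}+\vartheta_{i8}\vartheta_{j7},\qquad
\varrho=\frac{\vartheta_{78}\,\vartheta(\xi)}{\eta^3}.
\]

\begin{thm}\label{main2}
The periods of the family~\eqref{eq:dp} are exactly the points $Z\in\cA(M)\setminus\cH$. The coefficients satisfy
\begin{align}
\frac{A[iijj]}{[ij]^2}&=3\,\G(\varphi_{ij}^\sharp)(Z)\qquad\text{if }[ij]\ne0,\label{eq:s2}\\
c\,[12][34][56]&=12\,\G(\vartheta_{12}\vartheta_{34}\vartheta_{56}\,\varrho)(Z),\label{eq:s3}\\
Q[12]\cdot[34][56]&=72\,\G\big((\chi_{12}\vartheta_{34}\vartheta_{56})^\sharp\big)(Z),\label{eq:s4}
\end{align}
and likewise after any permutation of $1,\dots,6$.
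\end{thm}

These identities can be solved for the coefficients. Cross-ratios of the roots of $B$ are quotients of two lifts, and the remaining equations are then linear. The solutions are written out in Appendix~\ref{app}.

\begin{thm}\label{main3}
Let $\cX$ be a K3 surface with $\operatorname{Aut}(\cX)\cong(\Z/2\Z)^2$. Identify its transcendental lattice with the lattice $T$ of Table~\ref{tab}, so that its period $Z$ lies in $\cA(M)$, and evaluate all lifts at $Z$. Then $\cX$ is birational to the following surface.
\begin{enumerate}
\item If $T=L_n$ with $n\le4$, then, with $\Delta=\eta^{24}$ and $\phi_{-2,1}=\vartheta^2/\eta^6$,
\begin{align*}
y^2=x^3&+\big(t^3-576\,\G(\psi_4)\,t-576\,\G(\psi_6)\big)\,x^2\\
&+(-12)^{6-n}\,\G\Big(\Delta\prod_{i\le n}\phi_{-2,1}(z_i)\Big)\prod_{i\le n}\big(t-6\,\G(\varphi_{i8})\big)\,x .
\end{align*}
\item If $T=r_0^\perp$, $L_5$, $L_6$, $L_7$ or $L$, the surface~\eqref{eq:vgs} with coefficients~\eqref{eq:appA} and~\eqref{eq:appB}.
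\item If $T=T_{10}$, the double plane $y^2=\ell_7\ell_8\,x^4+Ax^2+\ell_1\cdots\ell_6$, again with~\eqref{eq:appA} and~\eqref{eq:appB}.
\item If $T=T_9$, the double plane in~\eqref{eq:dp} with coefficients~\eqref{eq:appA} and~\eqref{eq:appC}.
\end{enumerate}
\end{thm}

In both families the modular forms are the invariants of the coefficients, so each of them becomes an explicit rational function of the lifts above (Corollary~\ref{cor:ring}). For $L$, polynomials in holomorphic lifts do not suffice (Proposition~\ref{prop:no}). Theorem~\ref{main1} is proved in Section~\ref{sec:vgs}, and Theorems~\ref{main2} and~\ref{main3} in Section~\ref{sec:rem}.

\subsection{Previous work}
The closest work is \cite{CMW}. Part (1) of Theorem~\ref{main3} is a uniform version of five of its equations. We take from it the idea that the roots of $B$ are governed by meromorphic lifts of weight two, and the use of the diagonal in rank $18$ to fix a constant. The same authors \cite{CMW2,CMW3} and Sakai \cite{Sa} have since treated transcendental lattices $H^{\oplus2}\oplus R(-1)$ with $R$ an irreducible root lattice and a free ring of modular forms. These do not include the last five lattices of Table~\ref{tab}.

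The locus $A=0$ in~\eqref{eq:vgs} corresponds to a five-dimensional ball. There~\eqref{eq:w4} is, up to a common factor, Kondo's theorem on cross-ratios of eight points \cite{K2}; see also Matsumoto and Terasoma \cite{MT}. The lifts in~\eqref{eq:w4} and~\eqref{eq:s3} are those of the theta blocks of type $D_8$ and $D_9$, which are known to be Borcherds products \cite{Gr,WW}. The geometry of both families is described in \cite{GS}. Passing from the Torelli theorem to a ring of invariants is a standard method; see \cite{Lo,V,NU}. Our contribution is to determine which modular form corresponds to which invariant.

\section{Geometric Aspects: Two Families of K3 Surfaces}

\subsection{Preliminaries}
Let $V_d$ be the space of binary forms of degree $d$, and $\Lambda$ the K3 lattice. The cohomology of a surface with rational double points will mean that of its minimal resolution. For such a K3 surface, the roots (classes of norm $-2$) orthogonal to the two-form and to the pullback of an ample class make up the root systems of the singular points.

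A family of such surfaces has a simultaneous resolution, locally on the base and after a finite base change \cite{Ar}. Hence a period map defined by markings over a dense Zariski open subset of a smooth base extends holomorphically to the whole base. At a special point its value is the period with respect to a limit of markings.

\begin{lem}\label{lem:A3}
Suppose that such a family is locally $UV=(t-t_1)^2(t-t_2)^2$ with $t_1,t_2\to0$, and that $\omega=g\,dt\wedge dU/U$ with $g$ holomorphic. Let $C,C'$ be the classes of the two nodes, viewed in the root system $A_3$ of the limit. Exactly two roots of $A_3$ have product $-1$ with both $C$ and $C'$. They are $\frac12(C+C')\pm r$ with $r^2=-1$, and
\[
\langle r,\omega\rangle=\pm2\pi\ii\,(t_1-t_2)\big(g(0)+o(1)\big).
\]
\end{lem}
\begin{proof}
On a nearby smooth surface $UV=\prod_{k=1}^4(t-s_k)$ the roots are the spheres $|U|=|V|$ over the segments $[s_k,s_l]$. Integrating first over the circles gives the periods $\pm2\pi\ii(s_k-s_l)(g(0)+o(1))$. Now let $s_1,s_2\to t_1$ and $s_3,s_4\to t_2$. In the usual notation $C=\epsilon_1-\epsilon_2$ and $C'=\epsilon_3-\epsilon_4$, and the two roots are $\epsilon_1-\epsilon_4$ and $\epsilon_3-\epsilon_2$.
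\end{proof}

We use two known forms of the Torelli theorem; see \cite{Mi,NU} for (a) and \cite{Sh}, \cite[Sec.~8]{Lo} for (b).

\begin{prop}\label{prop:known}
Let $(W,\mathcal S,\Lambda_0)$ be one of the following:
\begin{enumerate}
\item[(a)] $W=V_8\oplus V_{12}$ parametrizes Weierstrass surfaces, $\mathcal S=\SL_2$, and $\Lambda_0\subset\Lambda$ is the complement of the fiber and the section;
\item[(b)] $W$ is the space of ternary sextics and parametrizes double planes, $\mathcal S=\SL_3$, and $\Lambda_0$ is the complement of the class $l$ of a line.
\end{enumerate}
The set $W^\circ$ of surfaces with only rational double points consists of stable points, and the class of $dt\wedge dx/y$ defines an open embedding $W^\circ/\mathcal S\to\mathrm O^+(\Lambda_0)\backslash\cA(\Lambda_0)$. In case (a) it is onto. In case (b) it omits exactly the periods orthogonal to some $E\in\Lambda$ with $E^2=0$ and $E\cdot l=1$.
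\end{prop}

\subsection{Van Geemen--Sarti forms}\label{ss:vgs}
The family~\eqref{eq:vgs} has parameter space $P_{10}=V_4\oplus V_1^{\oplus8}$. Let $\cG_{10}$ be the product of $\SL_2$ with the torus that rescales the $\ell_i$ and fixes $B$. Let $P_{10}^\circ$ be the locus of surfaces with only rational double points. Outside it, either some $\ell_i=0$, or $A^2=4B$, or $A$ and $B$ vanish at one point to orders at least $2$ and $4$. So the complement has codimension at least two.

Call a surface \emph{generic} if its only singularities are eight nodes $x=y=\ell_i=0$. Its \emph{distinguished classes} are the fiber $f$, the zero section $\sigma$ and the exceptional curves $C_1,\dots,C_8$. Together with $\frac12\sum C_i$ they span a primitive copy of $H\oplus N(-1)$ \cite[Sec.~4]{GS}, whose embedding in $\Lambda$ is unique \cite[Thm.~1.14.4]{N}. We realize $\Lambda$ as the overlattice of $(H\oplus N(-1))\oplus L$ generated by the vectors
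\begin{equation}\label{eq:glue}
\tfrac12(C_i+C_j)+\gamma_{ij}.
\end{equation}
A \emph{marking} is an isometry of $H^2$ with $\Lambda$ which respects the distinguished classes and sends $\omega$ into $\cA(L)$. Markings are unique up to $\Ot(L)$, and we obtain a holomorphic map
\[
\per\colon P_{10}^\circ\longrightarrow\Ot(L)\backslash\cA(L).
\]
It is $\cG_{10}$-invariant. By~\eqref{eq:glue}, permuting the $\ell_i$ corresponds to permuting the $e_i$.

\subsection{Double planes}\label{ss:dp}
The family~\eqref{eq:dp} has parameter space $P_9=\C\oplus V_2\oplus V_4\oplus V_1^{\oplus6}$. Let $\cG_9=\SL_2\times(\C^\times)^6$. The torus rescales the $\ell_i$; if it multiplies $B$ by $\mu$, then it divides $c$ and $Q$ by $\mu$. This is the substitution $(x,y)\mapsto(\mu x,\mu y)$ on $\cY\subset\mathbb P(1,1,2,4)$.

Let $P_9^\circ$ be the locus where $\cX$, and therefore $\cY$, has only rational double points. The singular sextics that are even in $x$ form three irreducible families, according as a singular point is $(0:0:1)$, lies on $x=0$, or lies elsewhere. By Bertini's theorem the general member of each has only nodes. So the complement of $P_9^\circ$ has codimension at least two.

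Call the parameter generic if the sextic is smooth. Then $\cY$ has six nodes $x=y=\ell_i=0$ and two nodes $(0:0:1:\pm\sqrt3c)$. Its distinguished classes are the exceptional curves $C_1,\dots,C_6,D_+,D_-$ and the class $h$ of $\mathcal O(2)$. To place them in $\Lambda$, put
\begin{equation}\label{eq:classes}
\varepsilon=\sigma+f-\tfrac12(C_7+C_8),\qquad h=2f+2\varepsilon,\qquad D_+=f-C_7,\qquad D_-=f-C_8 .
\end{equation}
Then $\varepsilon^2=-1$ and $\varepsilon\cdot f=1$. The nine classes span the complement of $\varepsilon$ in $(H\oplus N(-1))\otimes\Q$. By~\eqref{eq:glue}, their complement in $\Lambda$ is $L+\Z(\gamma_{78}+\varepsilon)=M$. Markings of $\cY$ are defined as before. Exchanging the labels of the last two nodes amounts to replacing $c$ by $-c$; we fix this convention in Section~\ref{ss:r9}.

\begin{lem}\label{lem:c0}
Markings exist and define a $\cG_9$-invariant holomorphic map $\per\colon P_9^\circ\to\Ot(M)\backslash\cA(M)$. Let $(A,\ell_1,\dots,\ell_8)\in P_{10}$ be generic, with period $Z_0$. For small $c$, the point $(c,\ell_7\ell_8,A,\ell_1,\dots,\ell_6)$ lies in $P_9^\circ$, and its period is represented by a holomorphic function $Z(c)$ with
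\[
Z(0)=Z_0,\qquad 2\pi\ii\,\langle\varepsilon,Z(c)\rangle=\pm\frac{12\,c}{[78]}+o(c).
\]
\end{lem}
\begin{proof}
Let $Q=\ell_7\ell_8$ and $B=\ell_1\cdots\ell_6$. Genericity means that $QB$ and $A^2-4QB$ have simple roots. So for $c=0$ the sextic has a node at $(0:0:1)$ and is otherwise smooth. The substitution $(x,y)\mapsto(Qx,Qy)$ identifies the resolution of $\cY$ with that of~\eqref{eq:vgs} and preserves $\omega$. On it, the coordinate $x$ of $\cY$ is a rational section of $\mathcal O(2f)$ with polar divisor $(f-C_7)+2\sigma+(f-C_8)$. Hence this chain is contracted to $(0:0:1:0)$, and $h=2f+2\varepsilon$.

In the chart $x=1$, the surface $\cY$ is the quotient of $y^2-3c^2=Q+A+B$ by $(u,v)\mapsto(-u,-v)$, and $dt\wedge dx/y$ becomes $-2\,du\wedge dv/y$. By the equivariant Morse lemma the right side is $u'v'$, for odd coordinates $u'=\ell_7+\cdots$ and $v'=\ell_8+\cdots$. With $U=u'^2$ and $V=v'^2$ we get
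\[
UV=(y-\sqrt3c)^2(y+\sqrt3c)^2,\qquad \omega=g\,dy\wedge\frac{dU}U,\qquad g(0)=\pm\frac{\sqrt3}{4\pi^2}\cdot\frac2{[78]}.
\]
This family has a simultaneous resolution over the $c$-line in which $D_+,D_-$ specialize to the two ends of the chain, in either prescribed order. A marking of~\eqref{eq:vgs} therefore extends to markings of $\cY$ for small $c$, and then to all generic parameters by parallel transport. The vector $r$ of Lemma~\ref{lem:A3} is $\pm\varepsilon$, which gives the last formula.
\end{proof}

Let $\pi\colon\cX\dashrightarrow\cY$ be the quotient map for a generic parameter. The map $\pi^*$ doubles the intersection form.

\begin{lem}\label{lem:T9}
The map $\pi^*$ identifies $T_9$ with the complement of $l$ in the invariant part of $H^2(\cX,\Z)$. Every isometry of $M$ extends, through $\pi^*$, to an isometry of $H^2(\cX,\Z)$ fixing $l$. For $Z\in\cA(M)$, the period $\pi^*Z$ is omitted in Proposition~\ref{prop:known}(b) exactly when $Z\in\cH$.
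\end{lem}
\begin{proof}
By \cite[Sec.~1]{GS}, the invariant and anti-invariant lattices are $\Lambda_+=H^{\oplus3}\oplus E_8(-2)$ and $\Lambda_-=E_8(-2)$, and $\pi^*$ maps the complement of the eight nodal classes onto $2\Lambda_+'$. All norms in $\Lambda_+'$ are integers, so $l/2\notin\Lambda_+'$. By Eichler's criterion we may assume that $l$ lies in one summand $H$. Let $k$ generate $l^\perp$ in that summand, and let $T=l^\perp\subset\Lambda_+$. Then
\[
T=H^{\oplus2}\oplus\Z k\oplus E_8(-2),\qquad \pi^*M=2(H^{\oplus2}\oplus\Z k)\oplus E_8(-2),\qquad \pi^*M'=T+\Z\tfrac k2 .
\]
So $T$ is the image of the set of vectors of integral norm in $M'$. Since $M'$ consists of the $x+m\varepsilon$ with $x\in L'$ and $m\equiv\langle x,\gamma_{78}\rangle \bmod\Z$, that set is $T_9$. In particular isometries of $M$ preserve $T$. They extend as claimed, because $T^\perp=\Z l\oplus E_8(-2)$ and $\mathrm O(E_8)$ maps onto the orthogonal group of $E_8/2E_8$.

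If $\lambda\in M'$ has norm $-\frac14$, then $E=\frac l2+\pi^*\lambda$ is integral, with $E^2=0$ and $E\cdot l=1$. Conversely, let such a class $E$ be orthogonal to $\pi^*Z$. Then $E-\frac l2$ has norm $-\frac12$. Its component in $T\otimes\Q$ has norm $\le0$, and nonzero vectors of $\Lambda_-'$ have norm $\le-1$. Hence $E\in\Lambda_+$, and $E-\frac l2\in\frac k2+T$ is $\pi^*\lambda$ with $\lambda\in M'$ of norm $-\frac14$.
\end{proof}

\subsection{The period maps}
We omit the subscripts $9$ and $10$ in statements that apply to both families.

\begin{prop}\label{prop:iso}
The period maps induce isomorphisms
\[
P_{10}^\circ/\cG_{10}\cong\Ot(L)\backslash\cA(L),\qquad P_9^\circ/\cG_9\cong\Ot(M)\backslash(\cA(M)\setminus\cH).
\]
\end{prop}
\begin{proof}
The natural map $P/\!/\cG\to W/\!/\mathcal S$ is finite. Indeed, forgetting the order of the roots of $B$ and the sign of $c$ is a finite map. In the first family, passing to the Weierstrass form is finite because $A/3$ is a root of the Weierstrass cubic. In the second we use Luna's theorem \cite{Lu} that $W^{R}/\!/N_{\mathcal S}(R)\to W/\!/\mathcal S$ is finite for a reductive subgroup $R$, with $R$ generated by $\operatorname{diag}(-1,-1,1)$.

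The set $P^\circ$ is the preimage of $W^\circ$, so it is saturated and its stabilizers are finite. Thus $P^\circ/\cG$ is a normal orbit space, of dimension $11$ or $12$ respectively, and it is finite over $W^\circ/\mathcal S$. By Proposition~\ref{prop:known} and Lemma~\ref{lem:T9}, $\per$ takes values in the stated target, and this finite map factors through it. So $\per$ is finite on $P^\circ/\cG$. Its target is normal and irreducible of the same dimension, hence $\per$ is surjective and open. An open map which is injective over a dense set is injective. It is therefore enough to show that two generic parameters with the same period lie in one orbit.

For two such parameters there is a Hodge isometry preserving $\omega$ and the distinguished classes, and hence an ample class. By the Torelli theorem it comes from an isomorphism. In the first family this isomorphism preserves the fibration, the zero section and the labelled nodes. So it is given by an element of $\SL_2$ and a scaling $(x,y)\mapsto(\mu^2x,\mu^3y)$, and preservation of $\omega$ forces $\mu=1$. In the second family it preserves $\mathcal O(1)$, so it comes from an automorphism of $\mathbb P(1,1,2,4)$. It preserves the curve $x=0$, which is the $(-2)$-curve of class $\frac12(h-C_1-\dots-C_6)$. So it is given by an element of $\SL_2$ and $(x,y)\mapsto(\mu x,\mu'y)$. Preservation of $\omega$ forces $\mu'=\mu$, and preservation of $D_+$ gives $c\mapsto c/\mu$.
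\end{proof}

Give $A,\ell_i$ the weights $2,\frac12$ in the first family, and give $c,Q,A,\ell_i$ the weights $1,2,2,\frac13$ in the second. Scaling by $\lambda>0$ with these weights divides the period by $\lambda$.

\begin{lem}\label{lem:pull}
If $F$ is a modular form of weight $k$ which is holomorphic on the image of $\per$, then $F\circ\per$ is a $\cG$-invariant polynomial of weight $k$.
\end{lem}
\begin{proof}
By Hartogs' theorem it extends to an entire function on $P$. An entire function which is homogeneous for positive weights is a polynomial.
\end{proof}

Let $\cH_{ij}$ be the union of the hyperplanes $r^\perp$ with $r^2=-1$ and $r\in\gamma_{ij}+L$, respectively $r\in\gamma_{ij}+M$.

\begin{lem}\label{lem:Hij}
A point of $P^\circ$ has period $Z\in\cH_{ij}$ if and only if $[ij]=0$. At a general point of this divisor, exactly one pair $\pm r$ of the above vectors is orthogonal to $Z$. On approaching that point,
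\[
\frac{[ij]^2}{(2\pi\ii\langle r,Z\rangle)^2}\longrightarrow\frac13\,A[iijj].
\]
\end{lem}
\begin{proof}
If $r\perp Z$, then $\delta=\frac12(C_i+C_j)+r$ is integral by~\eqref{eq:glue}. It is a root orthogonal to $\omega$ and to $\sigma+3f$, respectively $h$, so it lies over one singular point. The class $C_i$ is a limit of exceptional curves and lies over $x=y=\ell_i=0$. Since $\delta\cdot C_i=\delta\cdot C_j=-1$, we get $[ij]=0$.

At a general point of the irreducible divisor $[ij]=0$ we have $A(\beta_i)\ne0$. Nearby, the right side of~\eqref{eq:vgs}, or of the equation of $\cY$, has a nondegenerate critical point in $x$ close to $0$, with critical value $-B^2/(4A)+O(B^3)$. The Morse lemma with parameters gives the situation of Lemma~\ref{lem:A3}, with $t_1-t_2=\beta_i-\beta_j$ and $g(0)=\pm\frac{\sqrt3}{4\pi^2}A(\beta_i)^{-1/2}$. The vector $r$ of that lemma is orthogonal to the distinguished classes and lies in the coset of $\gamma_{ij}$ by~\eqref{eq:glue}. By the first paragraph it is the only such vector, up to sign. Moreover
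\[
(2\pi\ii\langle r,Z\rangle)^2\sim 3(\beta_i-\beta_j)^2/A(\beta_i),
\]
which is the stated limit. Since $\cH_{ij}$ is closed, the whole divisor maps into it.
\end{proof}

\begin{lem}\label{lem:lin}
If $p_1,p_2,p_3,p_m$ are distinct in $\mathbb P^1$, then the numbers $g_{ij}=A[iijj]/[ij]^2$ with $i,j\in\{1,2,3,m\}$ determine the quartic $A$.
\end{lem}
\begin{proof}
Arrange that $\beta_1=0$, $\beta_2=1$, $\beta_m=\infty$, and write $A=\sum_k\binom4k\alpha_kt^{4-k}$. Then
\[
\alpha_0\beta_i^2+2\alpha_1\beta_i+\alpha_2=g_{im}\quad(i=1,2,3),\qquad
\alpha_2\beta_i^2+2\alpha_3\beta_i+\alpha_4=\beta_i^2g_{1i}\quad(i=2,3).
\]
This system has the unique solution~\eqref{eq:appA}.
\end{proof}

\section{Orthogonal modular forms}

\subsection{Jacobi forms and lifts}
Let $R$ be an even positive definite lattice, and put $q=e^{2\pi\ii\tau}$, $s=e^{2\pi\ii w}$ and $\zeta^r=e^{2\pi\ii(r,z)}$. A weak Jacobi form of weight $k\ge2$ and index $R$ has the expansions
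\[
\phi=\sum_{n\ge0,\ r\in R'}a(n,r)\,q^n\zeta^r=\sum_{\gamma\in R'/R}F_\gamma(\tau)\sum_{r\in\gamma+R}q^{(r,r)/2}\zeta^r .
\]
The \emph{singular terms} of $\phi$ are those coming from negative powers of $q$ in the $F_\gamma$, and $\phi$ is \emph{holomorphic} if there are none. For $\lambda$ in the dual of $H^{\oplus2}\oplus R(-1)$, let $a(\lambda)$ be the coefficient of $q^{\lambda^2/2}$ in the component $F_\gamma$ indexed by the class of $\lambda$. The Gritsenko lift is
\begin{equation}\label{eq:lift}
\G(\phi)=-\frac{B_k}{2k}\,a(0,0)+\sum_{(n,r,m)>0}a(nm,r)\sum_{d\ge1}d^{k-1}\,(q^n\zeta^rs^m)^d .
\end{equation}
Here $B_k$ is the Bernoulli number, and the sum is over $n,m\ge0$ and $r\in R'$, with $r$ positive for a fixed ordering when $n=m=0$.

\begin{thm}[{\cite[Thm.~14.3]{B}; see also \cite[Sec.~3]{CMW}}]\label{thm:lift}
The series~\eqref{eq:lift} continues to a meromorphic modular form of weight $k$ for $H^{\oplus2}\oplus R(-1)$, and the lift is $\mathrm O(R)$-equivariant. Its poles lie on the hyperplanes $\lambda^\perp$ with $\lambda^2<0$ and $a(\lambda)\neq0$. For $k=2$, it differs near a point $Z_0$ by a holomorphic function from $\sum a(\lambda)(2\pi\ii\langle\lambda,Z\rangle)^{-2}$, summed over the pairs $\pm\lambda\ne0$ orthogonal to $Z_0$.
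\end{thm}

We note two consequences of~\eqref{eq:lift}. First, the lift commutes with restriction to a sublattice of $R$ whose domain lies in none of these hyperplanes. Second, let $x$ be one of the coordinates $z_i,\xi$, and suppose that $\phi$ has no $q^0$-term. If $\phi=x^j\phi_0+O(x^{j+1})$, then $\phi_0$ has weight $k+j$, and
\begin{equation}\label{eq:taylor}
\G(\phi)=x^j\,\G(\phi_0)+O(x^{j+1}).
\end{equation}

\subsection{Certain Jacobi forms}

\begin{lem}\label{lem:jacN}
The functions $\vartheta_{12}\vartheta_{34}\vartheta_{56}\vartheta_{78}$, $\psi_4$, $\psi_6$ are holomorphic Jacobi forms of index $N$ and weights $4,4,6$, with $q^0$-terms $0,\frac54,\frac74$. The function $\varphi_{ij}$ is a weak Jacobi form of index $N$ and weight $2$. Its singular terms are $q^{-1/2}\Theta_{\gamma_{ij}}$, and its $q^0$-term is $-4+\sum_{\pm,\pm}e^{2\pi\ii(\pm z_i\pm z_j)}$.
\end{lem}
\begin{proof}
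In the orthonormal coordinates $z_1\pm z_2,\dots,z_7\pm z_8$, the vectors of $N$ are integral with even sum. Also $\vartheta$ has the multiplier of $\eta^3$. This proves the claim on the product.

The series $\Theta_\gamma$ has weight $4$. Under $\tau\mapsto\tau+1$ it is multiplied by $(-1)^{(\gamma,\gamma)}$, and under $\tau\mapsto-1/\tau$ it goes to $\frac18\sum_\delta(-1)^{2(\gamma,\delta)}\Theta_\delta$, summed over $N'/N$. The latter map sends $\theta_{00}^4,\theta_{01}^4,\theta_{10}^4$ to $-\theta_{00}^4,-\theta_{10}^4,-\theta_{01}^4$. It follows that the arguments of $\Tr$ in~\eqref{eq:jac} are $\Gamma_0(2)$-invariant, that $\psi_4$ and $\psi_6$ have constant terms $1+\frac28$ and $2-\frac28$, and that
\[
\varphi_{ij}=\frac{16}{\theta_{10}^4}\,\Theta_{\gamma_{ij}}-2\sum_{\delta\in N'/N}(-1)^{2(\gamma_{ij},\delta)}\Big(\frac1{\theta_{01}^4}+\frac{(-1)^{(\delta,\delta)}}{\theta_{00}^4}\Big)\Theta_\delta .
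\]
Finally $16\,\theta_{10}^{-4}=q^{-1/2}(1+O(q))$, and the shortest vectors of $\gamma_{ij}+N$ are $\frac12(\pm e_i\pm e_j)$.
\end{proof}

\begin{lem}\label{lem:jacK}
The functions lifted in~\eqref{eq:s2}, \eqref{eq:s3}, \eqref{eq:s4} are weak Jacobi forms of index $K$ and weights $2,3,4$. The last two lifts are holomorphic off $\cH$. Off $\cH$, the first has poles only on $\cH_{ij}$, with principal part $(2\pi\ii\langle r,Z\rangle)^{-2}$ along $r^\perp$.
\end{lem}
\begin{proof}
The form in~\eqref{eq:s3} is $\eta^{-3}$ times a product of nine factors $\vartheta$, and is treated like the product in Lemma~\ref{lem:jacN}. Its singular terms come from $\eta^{-3}$ and have exponent $-\frac18$. Such terms give poles only on $\cH$.

Let $\phi=\sum F_\gamma\Theta_\gamma$ have index $N$ and be symmetric in $z_7,z_8$. The four products $\theta_k(z_7+z_8)\theta_k(z_7-z_8)$ are a basis of the theta functions of index $A_1^{\oplus2}$. The three with $k\ne11$ are symmetric and the fourth is antisymmetric. This gives the decomposition of $\phi$. Explicitly, $\phi_{10}$ is the part of the sum with $(\gamma,\gamma_{78})\notin\Z$, and
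\[
\phi_{00},\ \phi_{01}=\frac12\sum_{(\gamma,\gamma_{78})\in\Z}F_\gamma\,\big(\Theta_\gamma\pm\Theta_{\gamma+\gamma_{78}}\big).
\]
The group $\SL_2(\Z)$ permutes the $\phi_k$ and the quotients $\theta_k(\xi)/\theta_k(0)$ in the same way, so $\phi^\sharp$ satisfies the modular law. Each summand of $\phi^\sharp$ satisfies the elliptic law for $N$. It also satisfies the law for $\gamma_{78}+\varepsilon$: this vector shifts $(z_7+z_8,z_7-z_8,\xi)$ by $(1,0,1)$, so the two signs coming from $\theta_k$ cancel.

Now $1/\theta_{00}$ and $1/\theta_{01}$ are power series in $q^{1/2}$ with constant term $1$, while $1/\theta_{10}\in q^{-1/8}\C[[q]]$. Hence the nonsingular terms of $\phi$ produce only singular terms of exponent $-\frac18$. For $i,j\le6$, the terms $q^{-1/2}\Theta_{\gamma_{ij}}$ of $\varphi_{ij}$ produce in addition $q^{-1/2}$ times the theta series of $\gamma_{ij}+K$. All exponents exceed $-1$, so the forms are weak, and Theorem~\ref{thm:lift} applies.
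\end{proof}

\section{Computation of van Geemen--Sarti equations}\label{sec:vgs}

The first assertion of Theorem~\ref{main1} is contained in Proposition~\ref{prop:iso}. From now on we regard lifts as functions on $P^\circ$ by means of $\per$.

\subsection{Rank 10}\label{ss:r10}
\emph{Weight two.} Let $F=[ij]^2\,\G(\varphi_{ij})$. By Theorem~\ref{thm:lift} and Lemmas~\ref{lem:Hij} and~\ref{lem:jacN}, $F$ is holomorphic where $[ij]\ne0$, and it tends to $\frac13A[iijj]$ at the general points of $[ij]=0$. By the theorems of Riemann and Hartogs it is entire. It is therefore an $\SL_2$-invariant polynomial of weight $4$.

Under the torus, $F$ transforms like $[ij]^2$. So each of its monomials has some degree $m\ge0$ in every $\ell_k$ with $k\ne i,j$, and degree $m+2$ in $\ell_i$ and in $\ell_j$. If its degree in $A$ is $d$, then $2d+4m+2=4$, whence $m=0$ and $d=1$. The invariants in $V_4\otimes V_2\otimes V_2$ form a line, so $F$ is a multiple of $A[iijj]$. The limit above shows that the factor is $\frac13$. This proves~\eqref{eq:w2}.

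\emph{Weight four.} By Lemma~\ref{lem:pull}, $\G(\vartheta_{12}\vartheta_{34}\vartheta_{56}\vartheta_{78})$ is a nonzero invariant of weight $4$. It is thus a multiple of $I(A)$ plus a multilinear function of the $\ell_i$. It changes sign under each of the transpositions $(12),(34),(56),(78)$. Hence
\begin{equation}\label{eq:kappa}
[12][34][56][78]=\kappa\,\G(\vartheta_{12}\vartheta_{34}\vartheta_{56}\vartheta_{78})
\end{equation}
for a constant $\kappa\neq0$. By equivariance the same holds, with the same $\kappa$, after any permutation of the indices. We find $\kappa$ in Section~\ref{ss:tower}.

\emph{The invariants of $A$.} The lifts $\G(\psi_4)$ and $\G(\psi_6)$ are symmetric in the $\ell_i$, so they are joint invariants of $A$ and $B$ of weights $4$ and $6$. There are no invariants in $V_8$ or in $V_4\otimes V_8$. So these lifts are multiples of $I(A)$ and $J(A)$.

To find the factors, fix general $(\tau,z)$ and let $s\to0$. Put $\mathsf p(z)=12\,\wp(\tau,z)/(2\pi\ii)^2$ and $t_i=\mathsf p(z_i)$, and let $A_\tau=t^3-3E_4(\tau)t+2E_6(\tau)$. The classical addition formulas read
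\begin{gather*}
\vartheta_{ij}=-\frac{\vartheta(z_i)^2\vartheta(z_j)^2}{12\,\eta^6}\,(t_i-t_j),\\
\mathsf p(z_i+z_j)+\mathsf p(z_i-z_j)=\frac{2(t_i+t_j)(t_it_j-3E_4)+8E_6}{(t_i-t_j)^2}=\frac{4A_\tau(t_i,t_i,t_j,t_j)}{(t_i-t_j)^2}.
\end{gather*}
The lift in~\eqref{eq:kappa} is $\vartheta_{12}\vartheta_{34}\vartheta_{56}\vartheta_{78}\,s+O(s^2)$. By the first formula, the cross-ratios of the $\beta_i$ tend to those of the $t_i$. Using $\SL_2$ we may assume that $\beta_i\to t_i$ for all $i$. By~\eqref{eq:lift} and Lemma~\ref{lem:jacN},
\[
\G(\varphi_{ij})\longrightarrow\tfrac1{12}\big(\mathsf p(z_i+z_j)+\mathsf p(z_i-z_j)\big).
\]
The second formula, \eqref{eq:w2} and Lemma~\ref{lem:lin} now give $A\to A_\tau$. Thus $I(A)\to E_4$ and $J(A)\to E_6$. On the other hand $\G(\psi_4)\to\frac54\cdot\frac1{240}E_4$ and $\G(\psi_6)\to-\frac74\cdot\frac1{504}E_6$. This proves~\eqref{eq:IJ}.

\subsection{Ranks 14 to 18}\label{ss:tower}
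Let $Z\in\cA(L_n)$ with $n\le4$. By Lemma~\ref{lem:Hij} the roots $\beta_{n+1},\dots,\beta_8$ coincide, and we move them to $\infty$. The classes $\frac12(\pm C_7\pm C_8\pm e_7\pm e_8)$ generate a root system $D_4$ lying over the point $x=y=\ell_8=0$. That singularity is therefore not of type $A$, so the quartic $A$ vanishes at $\infty$. The zero is simple, since the singularity is a rational double point. We may thus arrange that
\[
A=t^3-3It+2J,\qquad \deg B\le n.
\]
This normal form is unique, so it depends continuously on $Z\in\cA(L_4)$.

For general $Z\in\cA(L_n)$, Lemma~\ref{lem:Hij} shows that $\beta_1,\dots,\beta_n$ are finite. Write $B=b_n\prod_{i\le n}(t-\beta_i)$. Here $A[ii88]/[i8]^2=\beta_i/2$, so~\eqref{eq:w2} gives
\[
\beta_i=6\,\G(\varphi_{i8}).
\]
Put $\Phi_n=\G(\Delta\prod_{i\le n}\phi_{-2,1}(z_i))$. For $n=4$ we have $[15][26][37][48]=b_4$, and~\eqref{eq:kappa} restricts to $b_4=\kappa\,\Phi_4$. Let $z_n\to0$. Theorem~\ref{thm:lift}, applied to the vectors $\frac12(e_n\pm e_8)$, gives $\beta_n\sim12/(2\pi\ii z_n)^2$. By~\eqref{eq:taylor}, $\Phi_n\sim(2\pi\ii z_n)^2\,\Phi_{n-1}$. Since $b_{n-1}=-\lim b_n\beta_n$, it follows that
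\[
b_n=(-12)^{4-n}\kappa\,\Phi_n\qquad(0\le n\le4).
\]

For $n=0$ all the lifts are lifts of Hecke eigenforms, and
\[
A=t^3-3E_4(\tau)E_4(w)\,t+2E_6(\tau)E_6(w),\qquad B=12^4\kappa\,\Delta(\tau)\Delta(w).
\]
The fiber at $\infty$ is of type $I_{12}^*$, with root system $D_{16}$. If $\tau=w$, then the seventeen orthogonal roots $C_i$, $e_i$ and $(0,1,0,-1,0)$ are orthogonal to $Z$, $f$ and $\sigma$. So the surface has another singular point, and $A^2-4B$ has a multiple root. As $B$ is a nonzero constant, that root is a critical point $t=\pm E_4(\tau)$ of $A$. Therefore $12^4\kappa\,\Delta^2=(E_6^2\mp E_4^3)^2$. The left side vanishes at the cusp, so the right side is $(1728\,\Delta)^2$, and $\kappa=144$. This completes the proof of Theorem~\ref{main1} and yields the equation in Theorem~\ref{main3}(1).

\section{The remaining polarizations}\label{sec:rem}

\subsection{Rank 9}\label{ss:r9}
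We prove Theorem~\ref{main2}. Its first assertion is part of Proposition~\ref{prop:iso}. A torus-invariant monomial of degrees $a,b,d$ in $c,Q,A$ has degree $a+b$ in each $\ell_i$, and so has weight
\begin{equation}\label{eq:wt}
3a+4b+2d .
\end{equation}

By Lemmas~\ref{lem:Hij} and~\ref{lem:jacK}, the argument of Section~\ref{ss:r10} shows that $[ij]^2\,\G(\varphi_{ij}^\sharp)$ is a polynomial which equals $\frac13A[iijj]$ on $[ij]=0$. Its monomials have two extra degrees in $\ell_i$ and in $\ell_j$, and they satisfy $3a+4b+2d=2$. Hence $a=b=0$ and $d=1$, and~\eqref{eq:s2} follows as before.

By Lemmas~\ref{lem:pull} and~\ref{lem:jacK}, the lift in~\eqref{eq:s4} is an invariant of weight $4$. By~\eqref{eq:wt} it does not involve $c$. We may therefore evaluate it at $c=0$ and $Q=\ell_7\ell_8$. Since $\phi^\sharp$ restricts to $\phi$ on $\xi=0$, Lemma~\ref{lem:c0} and~\eqref{eq:w4} give the value
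\[
\tfrac1{144}\big([17][28]+[18][27]\big)[34][56]=\tfrac1{72}\,Q[12]\cdot[34][56].
\]
This proves~\eqref{eq:s4}.

The lift in~\eqref{eq:s3} is an invariant of weight $3$. By~\eqref{eq:wt} it is $c$ times a polynomial in $\ell_1,\dots,\ell_6$. We have $\varrho=2\pi\ii\xi\,\vartheta_{78}+O(\xi^3)$ and $\xi=-\langle\varepsilon,Z\rangle$. By~\eqref{eq:taylor}, \eqref{eq:w4} and Lemma~\ref{lem:c0}, the value of the lift at $Z(c)$ is
\[
\pm\frac{12\,c}{[78]}\cdot\frac{[12][34][56][78]}{144}+o(c).
\]
So it equals $\pm\frac1{12}\,c\,[12][34][56]$. The sign comes from Lemma~\ref{lem:c0}, so it is the same for all permutations of $1,\dots,6$. We label the nodes $D_\pm$ so that it is positive. This proves~\eqref{eq:s3}.

\subsection{Proof of Theorem~\ref{main3}}
In cases (1)--(3) the period $Z$ lies in $\cA(L)$; let $(A,\ell_1,\dots,\ell_8)$ have period $Z$. In cases (1) and (2) the surface~\eqref{eq:vgs} has transcendental lattice $T$. In case (3) it has Picard rank $10$, so it is generic. By Lemmas~\ref{lem:c0} and~\ref{lem:T9}, the double plane in (3) then has transcendental lattice $T_9\cap\varepsilon^\perp=T_{10}$ and period $Z$. In case (4), $Z$ lies on no rational hyperplane, so it is the period of a point of $P_9^\circ$. The corresponding double plane has transcendental lattice $T_9$.

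In each case we have a K3 surface whose transcendental lattice is Hodge isometric to that of $\cX$. The lattice $S$ is indefinite and 2-elementary, so it is unique in its genus, and $\mathrm O(S)$ maps onto the orthogonal group of its discriminant form \cite[Thms.~3.6.2, 3.6.3]{N}. The isometry therefore extends to $H^2$, and the surface is isomorphic to $\cX$.

It remains to compute the coefficients. Case (1) was done in Section~\ref{ss:tower}. In cases (2) and (3), every vector of $L'$ orthogonal to $Z$ has the form $ar_0+\frac12(b_6e_6+b_7e_7+b_8e_8)$ with integers $a,b_j$. Its norm is $-\frac12(a^2+b_6^2+b_7^2+b_8^2)$. If the norm is $-1$, then its class is $\gamma_{67}$, $\gamma_{68}$ or $\gamma_{78}$. By Lemma~\ref{lem:Hij}, $[ij]\ne0$ unless $i,j\ge6$. In case (4), the complement of $l$ in the N\'eron--Severi lattice is $E_8(-2)$, which has no roots. So the sextic is smooth, $c\ne0$, and all $[ij]\ne0$.

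Let $m=8$ or $m=6$ be the number of the $\ell_i$. Using $\cG$ we bring the $\ell_i$ to the normal form of Appendix~\ref{app}. Then
\[
\beta_i=\frac{[i1][m2]}{[21][mi]} .
\]
Multiply numerator and denominator by the same nonzero brackets in the unused indices, and in case (4) also by $c$. Then~\eqref{eq:w4} or~\eqref{eq:s3} gives the stated formula for $\beta_i$. The formulas for $b$, $c$ and $Q$ are~\eqref{eq:w4}, \eqref{eq:s3} and~\eqref{eq:s4} in this normal form. The formula for $A$ is Lemma~\ref{lem:lin} combined with~\eqref{eq:w2} or~\eqref{eq:s2}. \qed

\subsection{The rings of modular forms}

\begin{cor}\label{cor:ring}
The holomorphic modular forms for $L$ are the $\cG_{10}$-invariants of the coefficients of~\eqref{eq:vgs}. The meromorphic modular forms for $M$ with poles only on $\cH$ are the $\cG_9$-invariants of the coefficients of~\eqref{eq:dp}. Substituting the formulas of Appendix~\ref{app} writes each of them as a rational function of Gritsenko lifts.
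\end{cor}
\begin{proof}
Modular forms give invariants by Lemma~\ref{lem:pull}. Conversely, by Proposition~\ref{prop:iso} an invariant defines a holomorphic function on $\cA(L)$ or on $\cA(M)\setminus\cH$. The formulas of the appendix hold for all generic parameters, so this function is rational in the lifts. In particular it is meromorphic along $\cH$.
\end{proof}

In \cite{CMW} the coefficients for $L_0,\dots,L_4$ are polynomials in holomorphic lifts. The analogous statement for the invariants of~\eqref{eq:vgs} is false.

\begin{prop}\label{prop:no}
Some $\cG_{10}$-invariant of weight $10$ is not a polynomial in lifts of holomorphic Jacobi forms of index $N$.
\end{prop}
\begin{proof}
Given an invariant of weight $10$ and a three-element subset $X\subset\{1,\dots,8\}$, take the part of the invariant that is linear in $A$. Evaluate it at $A=u^4$, with $\ell_i=u$ for $i\in X$ and $\ell_i=v$ otherwise. This defines a linear map to $\C^{56}$, which we identify with the space of square-free cubic forms in $x_1,\dots,x_8$. The invariant $A[7788]\,[14]^2[25]^2[36]^2$ maps to $(x_1+x_4)(x_2+x_5)(x_3+x_6)$. Permuting the indices, and applying $2x_i=(x_i+x_j)+(x_i+x_k)-(x_j+x_k)$ to each factor in turn, we see that the map is onto.

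There are no invariants of weight $2$ or of odd weight. A product of invariants of weights $4$ and $6$ maps to zero, because multilinear invariants of the $\ell_i$ vanish when five roots coincide. So it is enough to show that the holomorphic Jacobi forms of weight $10$ span a space of dimension less than $56$. By theta decomposition they are the $\SL_2(\mathbb F_2)$-invariants in $M_6(\Gamma(2))\otimes\C[N'/N]$. On elements of orders $1,2,3$ the two factors have traces $4,0,1$ and $64,8,1$; for the latter see \cite{K2}. The dimension is $(256+2)/6=43$.
\end{proof}

\appendix
\section{The coefficients}\label{app}

Let $m=8$ and $g_{ij}=3\,\G(\varphi_{ij})$ in cases (2) and (3) of Theorem~\ref{main3}. Let $m=6$ and $g_{ij}=3\,\G(\varphi_{ij}^\sharp)$ in case (4). We normalize $\beta_1=0$, $\beta_2=1$, $\beta_m=\infty$. For $i<m$ we take $\ell_i=u-\beta_iv$, or $\ell_i=v$ if $\beta_i=\infty$. Then $A=\alpha_0t^4+4\alpha_1t^3+6\alpha_2t^2+4\alpha_3t+\alpha_4$, where
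\begin{equation}\label{eq:appA}
\begin{gathered}
\alpha_0=\frac{g_{3m}-\beta_3g_{2m}+(\beta_3-1)g_{1m}}{\beta_3(\beta_3-1)},\qquad
2\alpha_1=g_{2m}-g_{1m}-\alpha_0,\qquad \alpha_2=g_{1m},\\
2\alpha_3=\frac{\beta_3^2(g_{13}-g_{1m})-g_{12}+g_{1m}}{\beta_3-1},\qquad
\alpha_4=g_{12}-g_{1m}-2\alpha_3 .
\end{gathered}
\end{equation}

In cases (2) and (3) we have $\ell_8=bv$ and
\begin{equation}\label{eq:appB}
\beta_i=\frac{\G(\vartheta_{i1}\vartheta_{82}\vartheta_{jk}\vartheta_{j'k'})}{\G(\vartheta_{21}\vartheta_{8i}\vartheta_{jk}\vartheta_{j'k'})}\quad(3\le i\le7),\qquad
b=\frac{144\,\G(\vartheta_{21}\vartheta_{36}\vartheta_{47}\vartheta_{58})}{(\beta_3-\beta_6)(\beta_4-\beta_7)} .
\end{equation}
Here $\{j,k\},\{j',k'\}$ is any pairing of the four unused indices in which neither pair is $\{6,7\}$. Infinite factors in the denominator of $b$ are omitted.

In case (4) we have $\ell_6=v$. With $\{i,j,k\}=\{3,4,5\}$,
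\begin{equation}\label{eq:appC}
\begin{gathered}
\beta_i=\frac{\G(\vartheta_{i1}\vartheta_{62}\vartheta_{jk}\,\varrho)}{\G(\vartheta_{21}\vartheta_{6i}\vartheta_{jk}\,\varrho)},\qquad
c=\frac{12\,\G(\vartheta_{21}\vartheta_{34}\vartheta_{56}\,\varrho)}{\beta_3-\beta_4},\\
\begin{aligned}
Q=\frac{72}{\beta_3-\beta_4}\bigg(\G\big((\chi_{12}\vartheta_{34}\vartheta_{56})^\sharp\big)&+\frac{(t-1)^2}{\beta_5-1}\,\G\big((\chi_{16}\vartheta_{34}\vartheta_{52})^\sharp\big)\\
&-\frac{t^2}{\beta_5}\,\G\big((\chi_{26}\vartheta_{34}\vartheta_{51})^\sharp\big)\bigg).
\end{aligned}
\end{gathered}
\end{equation}

\end{document}
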